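# Transfer Learning under Posterior Drift: A Short Proof of the Minimax Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai and Wei determined the minimax excess risk for nonparametric classification under posterior drift, and showed that a two-sample weighted nearest neighbor classifier attains it. We give a short, self-contained proof of this theorem, for their classifier, their tuning parameters and all sample sizes. The upper bound follows from one elementary estimate for the Laplace transform of a nearest neighbor vote. It needs no covering argument, no high-probability event and no case analysis of the sample sizes. The lower bound uses the uniform distribution on a lattice of separated cubes. Both arguments extend to several sources. We also give a brief proof of the risk bound for the adaptive classifier.

## 1. Introduction

Labels from a population of interest are often scarce, while labels from a related population are plentiful. Transfer learning asks what the second kind of data is worth. For classification, this has been studied through divergences between the two distributions (Ben-David et al., 2007), under covariate shift (Kpotufe and Martinet, 2018), and under posterior drift, where the two regression functions differ.

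This paper concerns the main theorem of Cai and Wei (2021) on posterior drift. One observes $n_P$ labeled points from a source distribution $P$ and $n_Q$ from a target distribution $Q$. In dimension $d$, with smoothness $\beta$, margin exponent $\alpha$ and relative signal exponent $\gamma$, the minimax excess risk under $Q$ has order $\delta^{1+\alpha}$, where
$$
\delta=\Big(n_P^{\frac{2\beta+d}{2\gamma\beta+d}}+n_Q\Big)^{-\frac{\beta}{2\beta+d}}. \tag{1}
$$
The rate is attained by a weighted vote of $k_P$ source neighbors and $k_Q$ target neighbors. Later work treats smooth source regression functions (Liu, Li and Shang, 2020), differing Bayes classifiers (Reeve, Cannings and Samworth, 2021; Fan, Gao and Klusowski, 2023), and kernel classifiers under privacy constraints (Auddy, Cai and Chakraborty, 2024).

The usual analysis of a $k$-nearest neighbor rule first confines all the neighbors to a ball of mass of order $k/n$. Chaudhuri and Dasgupta (2014) do this at a fixed test point, at the price of an error term $e^{-ck}$. With two samples, one of $k_P,k_Q$ may stay bounded, and then this term is not small. Cai and Wei deal with the difficulty in four lemmas: a uniform bound on neighbor distances, a bias bound, three versions of a misclassification bound, and an analysis of four regimes of $(n_P,n_Q)$. One could reach the rate more quickly by discarding the less informative sample, in the spirit of Hanneke and Kpotufe (2019), but that would prove nothing about the two-sample classifier.

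Our proof does not confine the neighbors. Around the test point we take a ball on which the signal keeps its sign and its order of magnitude. If the ball has mass at least $3k/n$, the neighbors falling outside it cost only a factor of 2 in the Laplace transform of the vote. This holds for every $k$, including $0$ and $1$. Laplace transforms multiply over independent samples, so a single application of Markov's inequality covers every regime.

Several ingredients come from earlier work. Working at a fixed test point follows Chaudhuri and Dasgupta (2014). Balls chosen according to the local signal appear in the analysis of adaptive rules, for example in Balsubramani et al. (2019). Integration against the margin condition follows Audibert and Tsybakov (2007). Our contribution to the upper bound is Lemma 7.1 and its use in place of the four lemmas above.

The lower bound, like that of Cai and Wei, uses the method of Assouad (1983) and the idea of Audibert and Tsybakov (2007) that the regression function may change sign across gaps in the support. We take the support to be a product set and the perturbations to be constant on its components. No bump functions are then needed, and regularity of the support reduces to a one-dimensional fact.

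Section 2 sets out the model and Section 3 states the main theorem. Sections 4 and 5 treat adaptation and multiple sources. Section 6 is a short discussion, and Section 7 contains the proofs.

## 2. Problem Formulation

### 2.1. Notation and definitions

We write $B(x,\rho)$ for the closed Euclidean ball, $\lambda$ for Lebesgue measure and $\pi_d=\lambda(B(0,1))$. The symbols $\wedge$ and $\vee$ denote minimum and maximum, and $a_+=a\vee0$. Constants may depend on the parameters of the model, but not on the sample sizes or on the particular pair $(P,Q)$.

The letter $G$ stands for either of the distributions $P,Q$ on $[0,1]^d\times\{0,1\}$. Its covariate marginal is $G_X$ and its regression function is $\eta_G(x)=G(Y=1\mid X=x)$. We observe $n_G$ i.i.d. pairs from $G$. The two samples are independent, and $n_P+n_Q\ge1$.

Put $\zeta(x)=|\eta_Q(x)-\frac12|$. The Bayes classifier is $f^*=\mathbb I\{\eta_Q>\frac12\}$. The excess risk $\mathcal E_Q(\hat f)=Q(Y\ne\hat f(X))-Q(Y\ne f^*(X))$ of a data-dependent classifier satisfies
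$$
\mathbb E\,\mathcal E_Q(\hat f)=2\int\zeta(x)\,\mathbb P\big(\hat f(x)\neq f^*(x)\big)\,dQ_X(x). \tag{2}
$$

### 2.2. The posterior drift model

Fix $\alpha\ge0$, $0<\beta\le1$, $\gamma>0$ and positive constants $C_\alpha,C_\beta,C_\gamma,\mu_-,\mu_+,c_\mu,r_\mu$.

**Definition 1 (Common Support and Strong Density).** The marginals $P_X$ and $Q_X$ have the same support $\Omega$, and have densities with values in $(\mu_-,\mu_+)$ on $\Omega$. Moreover, $\lambda(\Omega\cap B(x,\rho))\ge c_\mu\lambda(B(x,\rho))$ for $x\in\Omega$ and $0<\rho\le r_\mu$.

**Definition 2 (Relative Signal Exponent).** On $\Omega$,
$$
(\eta_P-\tfrac12)(\eta_Q-\tfrac12)\ge0\qquad\text{and}\qquad|\eta_P-\tfrac12|\ge C_\gamma\zeta^\gamma .
$$

**Definition 3 (Smoothness).** For $x,y\in\Omega$, $|\eta_Q(x)-\eta_Q(y)|\le C_\beta\|x-y\|^\beta$.

**Definition 4 (Margin).** For $t>0$, $Q_X(\zeta<t)\le C_\alpha t^\alpha$.

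Let $\Pi$ be the set of pairs $(P,Q)$ with these four properties. Let $\Pi'\supset\Pi$ be the set obtained by weakening Definition 4 to
$$
Q_X(0<\zeta<t)\le C_\alpha t^\alpha,\qquad t>0. \tag{3}
$$

**Remark 1.** The arXiv version of Cai and Wei's paper, whose numbering we use, states Definition 4 but verifies (3) in its lower bound. We prove the upper bound over $\Pi'$ and the lower bound over $\Pi$, which covers both readings.

As in their lower bound, the values of $\eta_Q$ off the support are immaterial. A function satisfying Definition 3 extends to $\mathbb R^d$ with the same Hölder constant, by the formula $\inf_{y\in\Omega}\{\eta_Q(y)+C_\beta\|x-y\|^\beta\}$.

## 3. Minimax Rate of Convergence

Set $\gamma_P=\gamma$ and $\gamma_Q=1$, and let $\delta\le1$ be given by (1). The weights and neighborhood sizes of Cai and Wei are
$$
w_G=\delta^{\gamma_G},\qquad k_G=\lfloor n_G\delta^{d/\beta}\rfloor .
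$$
Their two-sample weighted $K$-NN classifier is computed at $x$ as follows.

*Step 1.* Order each sample by distance from $x$, breaking ties by index. Let $Y^G_{(i)}(x)$ be the label of the $i$th point in the sample from $G$.

*Step 2.* Output
$$
\hat f_{NN}(x)=\mathbb I\Big\{\sum_{G}w_G\sum_{i=1}^{k_G}\big(2Y^G_{(i)}(x)-1\big)>0\Big\}.
$$

Thus the output is 1 when the weighted mean of the selected labels exceeds $\frac12$. Empty sums are zero. The next two results are Theorems 3.1 and 3.2 of Cai and Wei.

**Theorem 3.1 (Upper Bound).** *There is a constant $C$ such that, for all $n_P,n_Q$,*
$$
\sup_{(P,Q)\in\Pi'}\mathbb E\,\mathcal E_Q(\hat f_{NN})\le C\delta^{1+\alpha}.
$$

A lower bound needs some compatibility among the constants. For instance, $\Pi$ is empty if $\mu_+\le1$, if $c_\mu>1$, or if $C_\alpha<2^\alpha$. The original statement leaves this implicit. We assume that, for some $\theta\in(0,1)$,
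$$
\mu_-<\theta^{-d}<\mu_+\qquad\text{and}\qquad c_\mu\le\Big(\frac{\theta}{2(1\vee r_\mu)}\Big)^d. \tag{4}
$$

**Theorem 3.2 (Lower Bound).** *Assume $\alpha\beta\le d$ and (4). There is a constant $C_0$, not depending on $C_\alpha$, with the following property. If $C_\alpha\ge C_0$, then for some $c>0$ and all $n_P,n_Q$,*
$$
\inf_{\hat f}\sup_{(P,Q)\in\Pi}\mathbb E\,\mathcal E_Q(\hat f)\ge c\,\delta^{1+\alpha}.
$$
*If $\alpha\beta<d$, such a bound holds over $\Pi'$ for every $C_\alpha>0$.*

Together the two theorems show that the minimax risk has order
$$
\Big(n_P^{\frac{2\beta+d}{2\gamma\beta+d}}+n_Q\Big)^{-\frac{\beta(1+\alpha)}{2\beta+d}}.
$$
We add two comments.

- The condition $\alpha\beta\le d$ is a standing assumption of Cai and Wei. Condition (4) holds, with $\theta$ near 1, whenever $\mu_-\le1<\mu_+$, $c_\mu<2^{-d}$ and $r_\mu\le1$. Their construction has restrictions of the same kind. Its support contains a corner of the unit cube, and for $\alpha>0$ its background density tends to 1.

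- The sample sizes enter both proofs through $v_G=n_G\delta^{2\gamma_G+d/\beta}$. Definition (1) says exactly that $v_P^{(2\beta+d)/(2\gamma\beta+d)}+v_Q=1$. Hence
$$
2^{-(1\vee\gamma)}\le v_P\vee v_Q\le1. \tag{5}
$$
Theorem 3.2 uses only the second inequality.

## 4. Data-driven Adaptive Classifier

This section is not needed for the minimax theorem. We include it because the balls used for Theorem 3.1 also give a brief proof of Cai and Wei's Theorem 4.1.

Let $n=n_P+n_Q\ge2$ and $\tau=(d+3)\log n$. For $k=1,\dots,n$, suppose that $j_G$ of the $k$ nearest neighbors of $x$ in the pooled sample come from $G$. Put
$$
T_G=j_G^{-1/2}\sum_{i=1}^{j_G}\big(Y^G_{(i)}(x)-\tfrac12\big),
$$
with $T_G=0$ if $j_G=0$. Let $\hat r^{(k)}=T_P^2+T_Q^2$ if $T_P$ and $T_Q$ have the same sign, and $\hat r^{(k)}=T_P^2\vee T_Q^2$ otherwise.

Their Algorithm 1 selects the first $k$ with $\hat r^{(k)}>\tau$, or a maximizer of $\hat r^{(k)}$ if there is none. At that $k$ it outputs $\hat f_a(x)=\mathbb I\{T_P+T_Q\ge0\}$.

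**Theorem 4.1.** *Assume $\alpha\beta\le d$, and define $\delta_a$ by (1) with $n_G/\log n$ in place of $n_G$. Then*
$$
\sup_{(P,Q)\in\Pi'}\mathbb E\,\mathcal E_Q(\hat f_a)\le C\delta_a^{1+\alpha}.
$$

## 5. Multiple Source Distributions

Suppose there are independent samples from $P_1,\dots,P_m$ and $Q$. Assume that each pair $(P_i,Q)$ satisfies the conditions of Section 2, with its own exponent $\gamma_{P_i}$ and its own constant $C_i$ in place of $C_\gamma$. Let $G$ range over all $m+1$ distributions, put
$$
\delta=\Big(\sum_Gn_G^{\frac{2\beta+d}{2\gamma_G\beta+d}}\Big)^{-\frac{\beta}{2\beta+d}},
$$
and define $w_G$, $k_G$ and $\hat f_{NN}$ as in Section 3. Cai and Wei state the following as their Theorems 7.1 and 7.2 and omit the proofs.

**Theorem 5.1.** *Theorems 3.1 and 3.2 hold in this setting, with constants that may also depend on $m$.*

## 6. Discussion

The proof of Theorem 3.1 explains why a sample with very few selected neighbors does no harm. At a point with $\zeta(x)=t\delta$ and $t$ above a fixed constant, the sample from $G$ contributes the factor $2\exp(2-c_0v_Gt^{\gamma_G})$ to the bound on the error probability. Every factor is bounded, and by (5) at least one decays quickly in $t$. We never need to know which one.

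The upper bound uses Definition 1 only through the inequality $G_X(B(x,\rho))\ge\mu_-c_\mu\pi_d\rho^d$ for $x\in\Omega$ and $\rho\le r_\mu$. It uses neither the upper bound on the densities, nor the boundedness of $\Omega$, nor the condition $\alpha\beta\le d$.

## 7. Proofs

Sections 7.1–7.3 prove the minimax theorem and rely on no cited result.

### 7.1. Proof of Theorem 3.1

We need one lemma, proved in Section 7.2.

**Lemma 7.1 (Laplace Bound).** *Let $(X_i,\xi_i)$, $1\le i\le n$, be independent copies of $(X,\xi)\in\mathbb R^d\times[-1,1]$, and let $s,w\in[0,1]$. Let $B$ be a ball centered at $x$ such that $\mathbb E(\xi\mid X)\ge s$ on $\{X\in B\}$, and put $p=\mathbb P(X\in B)$. If $0\le k\le np/3$, the sum $S$ of the $\xi_i$ over the $k$ nearest neighbors of $x$ satisfies*
$$
\mathbb E\,e^{-wS}\le2\exp(kw^2-kws).
$$

Fix $x\in\Omega$ with $\zeta=\zeta(x)>0$. Give an observation the vote $\xi=1$ if its label equals $f^*(x)$, and $\xi=-1$ otherwise. Let
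$$
B_x=B(x,b\,\zeta^{1/\beta}),\qquad b=(2C_\beta)^{-1/\beta}\wedge r_\mu .
$$
On $B_x\cap\Omega$, the function $\eta_Q$ is within $\zeta/2$ of $\eta_Q(x)$. So the conditional mean of a vote there is at least $\zeta$ under $Q$. By Definition 2, it is at least $2C_\gamma(\zeta/2)^\gamma$ under $P$. With $c_0=\min\{1,\,2^{1-\gamma}C_\gamma,\,\mu_-c_\mu\pi_db^d\}$, we therefore have
$$
\mathbb E_G(\xi\mid X)\ge s_G:=c_0\zeta^{\gamma_G}\ \text{ on }\{X\in B_x\},\qquad p_G:=G_X(B_x)\ge c_0\zeta^{d/\beta}. \tag{6}
$$

Write $\zeta=t\delta$, and suppose that $t\ge t_0:=(3/c_0)^{\beta/d}$. Note that $t_0\ge1$. The definitions of $k_G$ and $w_G$, together with (5) and $w_Gs_G\le1$, give
$$
k_G\le n_Gp_G/3,\qquad k_Gw_G^2\le v_G\le1,\qquad k_Gw_Gs_G\ge c_0v_Gt^{\gamma_G}-1 .
$$
Let $S_G$ be the sum of the votes of the $k_G$ nearest neighbors from $G$. An error at $x$ forces $\sum_Gw_GS_G\le0$. By Markov's inequality, independence of the samples and Lemma 7.1,
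$$
\mathbb P\big(\hat f_{NN}(x)\ne f^*(x)\big)\le\prod_G\mathbb E\,e^{-w_GS_G}\le\prod_G2\exp\big(2-c_0v_Gt^{\gamma_G}\big)\le C_1\exp\big(-c_1t^{1\wedge\gamma}\big), \tag{7}
$$
where $c_1=2^{-(1\vee\gamma)}c_0$ by (5). After enlarging $C_1$, the final bound also holds for $0<t<t_0$.

Now split the integral (2) over the sets $\{\zeta>0,\ (j-1)\delta\le\zeta<j\delta\}$, $j\ge1$. By (3) and (7),
$$
\mathbb E\,\mathcal E_Q(\hat f_{NN})\le2C_1C_\alpha\,\delta^{1+\alpha}\sum_{j\ge1}j^{1+\alpha}\exp\big(-c_1(j-1)^{1\wedge\gamma}\big).
$$
The series converges. ∎

### 7.2. Proof of Lemma 7.1

Let $N\sim\mathrm{Binomial}(n,p)$ be the number of the $X_i$ in $B$. Exactly $(k-N)_+$ of the $k$ nearest neighbors lie outside $B$, and each of these has conditional mean at least $-1\ge s-2$. So the conditional means of the $k$ votes sum to at least $ks-2(k-N)_+$.

Since $e^u\le1+u+u^2$ for $|u|\le1$, we have $\mathbb E(e^{-w\xi_i}\mid X_i)\le\exp\{w^2-w\,\mathbb E(\xi_i\mid X_i)\}$. The votes are independent given the covariates, and $w\le1$, so
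$$
\mathbb E\big(e^{-wS}\mid X_1,\dots,X_n\big)\le\exp(kw^2-kws)\,e^{2(k-N)_+}.
$$
Finally, because $np\ge3k$ and $3(1-e^{-2})>2$,
$$
\mathbb E\,e^{2(k-N)_+}\le1+e^{2k}\,\mathbb E\,e^{-2N}\le1+\exp\{2k-(1-e^{-2})np\}\le2 .\qquad∎
$$

### 7.3. Proof of Theorem 3.2

**Construction.** Let $M=\lceil\delta^{-1/\beta}\rceil$ and $r=1/M$, so that $\delta/2\le r^\beta\le\delta$. Let $P_X=Q_X$ be uniform on
$$
\Omega=A^d,\qquad A=\bigcup_{i=0}^{M-1}[\,ir,(i+\theta)r\,].
$$
The set $\Omega$ consists of $M^d$ cubes, each of mass $r^d$, at mutual distances at least $(1-\theta)r$.

Let $\ell$ be the least multiple of $r$ with $\ell\ge r^{\alpha\beta/d}$. Since $\alpha\beta\le d$, we have $\ell\le1\wedge2r^{\alpha\beta/d}$. Call the cubes $D_1,\dots,D_J$ contained in $[0,\ell]^d$ *active*. Their total mass is $\ell^d\ge r^{\alpha\beta}$.

Fix a constant $L>0$ with
$$
L\le\tfrac14,\qquad C_\gamma(2L)^\gamma\le\tfrac14,\qquad3L\le(1-\theta)C_\beta. \tag{8}
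$$
For $\sigma\in\{-1,1\}^J$, put $\sigma(x)=\sigma_j$ on $D_j$ and $\sigma(x)=1$ on the other cubes. Define $(P_\sigma,Q_\sigma)$ by
$$
\eta_Q=\tfrac12+\sigma g,\qquad\eta_P=\tfrac12+\sigma C_\gamma g^\gamma,\qquad g(x)=Lr^\beta+L\big(\|x\|_\infty-\ell\big)_+^\beta .
$$
Both regression functions take values in $[0,1]$, since $g\le2L$. The second term of $g$ vanishes on the active cubes and serves only to secure Definition 4. A similar device appears in Zhang, Peng and Yang (2026).

We check that $(P_\sigma,Q_\sigma)\in\Pi$. Definition 2 holds by construction.

**Smoothness.** We have $\eta_Q(x)-\frac12=Lr^\beta\sigma(x)+L(\|x\|_\infty-\ell)_+^\beta$. Because the cubes are separated, the first term has Hölder constant at most $2L/(1-\theta)$ on $\Omega$. The second has Hölder constant at most $L$. By (8), the sum is at most $C_\beta$.

**Margin.** Here $\zeta=g$. Write $t=Lu$. If $u\le r^\beta$, the set $\{g<t\}$ is empty. If $r^\beta<u\le1$, every point of this set satisfies
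$$
\|x\|_\infty\le\ell+u^{1/\beta}\le3u^{\alpha/d}.
$$
If $u>1$, the bound $\|x\|_\infty\le3u^{\alpha/d}$ is trivial. The density is $\theta^{-d}$, so in all cases $Q_X(\zeta<t)\le C_0t^\alpha$ with $C_0=(3/\theta)^dL^{-\alpha}$.

**Strong density.** The value $\theta^{-d}$ is admissible by (4). For $y\in A$ and $0<h\le1$, the window $[y-h,y+h]$ contains an interval of length $h$ of which $A$ fills a fraction at least $\theta$. Indeed, let $z$ be the right endpoint of the component of $A$ containing $y$. Take $[0,h]$ if $y\le h$. Otherwise take $[y,y+h]$ if $y+h\le z$, and $[z-h,z]$ if $y+h>z$.

It follows that $A$ fills a fraction at least $q=\theta/(2(1\vee r_\mu))$ of every interval with center in $A$ and half-length at most $r_\mu$. For $x\in\Omega$ and $\rho\le r_\mu$, put $E_i=\{y\in B(x,\rho):y_1,\dots,y_i\in A\}$, with $E_0=B(x,\rho)$. Every nonempty section of $E_{i-1}$ parallel to the $i$th axis is such an interval, centered at $x_i$. By Fubini's theorem, $\lambda(E_i)\ge q\lambda(E_{i-1})$. Hence $\lambda(\Omega\cap B(x,\rho))\ge q^d\lambda(B(x,\rho))$, and $q^d\ge c_\mu$ by (4).

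**Risk.** This step is the standard argument of Assouad and Le Cam (see Tsybakov, 2009, Chapter 2), written out in full. On the active cubes, $|\eta_G-\frac12|$ equals a constant $a_G$, and $a_G\le\delta^{\gamma_G}/4$ by (8).

Let $\sigma$ and $\sigma'$ differ only in coordinate $j$. One observation from $G$ has affinity
$$
\int\sqrt{dG_\sigma\,dG_{\sigma'}}=1-r^d+r^d\sqrt{1-4a_G^2}\ge1-4r^da_G^2 .
$$
Affinities multiply over independent observations. By (5), the laws $\mathbb P_\sigma$ and $\mathbb P_{\sigma'}$ of the full data therefore have affinity at least
$$
1-4r^d\sum_Gn_Ga_G^2\ge1-\tfrac14\sum_Gv_G\ge\tfrac12. \tag{9}
$$

Fix a classifier $\hat f$ and a point $x\in D_j$. If $F$ is the event that $\hat f(x)$ differs from the Bayes label under $\sigma$, then $F^c$ is the corresponding event under $\sigma'$. Splitting the affinity over $F$ and $F^c$ and applying the Cauchy–Schwarz inequality gives
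$$
\tfrac12\le\mathbb P_\sigma(F)^{1/2}+\mathbb P_{\sigma'}(F^c)^{1/2},\qquad\text{so}\qquad\mathbb P_\sigma(F)+\mathbb P_{\sigma'}(F^c)\ge\tfrac18 .
$$
Thus, at every point of an active cube, the error probability averaged over $\sigma$ is at least $1/16$. By (2),
$$
\max_\sigma\mathbb E_\sigma\mathcal E_{Q_\sigma}(\hat f)\ge\frac{Lr^\beta\ell^d}{8}\ge\frac L8\Big(\frac\delta2\Big)^{1+\alpha}.
$$

**The class $\Pi'$ with arbitrary $C_\alpha$.** Suppose $\alpha\beta<d$. Put $\epsilon=1\wedge C_\alpha L^\alpha$, and fix a positive integer $M_0$ with $\epsilon M_0^{d-\alpha\beta}\ge1$. Replace $M$ by $M\vee M_0$, so that $\delta/(2M_0)\le r^\beta\le\delta$. Declare any $J=\lfloor\epsilon M^{d-\alpha\beta}\rfloor$ cubes active, and take $g=Lr^\beta$ on them and $g=0$ on the others.

The active mass lies between $\epsilon r^{\alpha\beta}/2$ and $C_\alpha(Lr^\beta)^\alpha$, and the upper estimate gives (3). Smoothness again follows from the separation of the cubes. The remaining steps are unchanged and give the lower bound $L\epsilon r^{\beta(1+\alpha)}/16$. ∎

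### 7.4. Proof of Theorem 4.1

Since (2) involves only pointwise error probabilities, we need no bound uniform in $x$. Reeve, Cannings and Samworth (2021) also analyze a rule of this type pointwise. We use two standard inequalities (Hoeffding, 1963):

- For independent $\xi_1,\dots,\xi_j\in[-1,1]$ and $u>0$, $\mathbb P\big(\sum_i(\xi_i-\mathbb E\xi_i)\le-u\big)\le e^{-u^2/(2j)}$.
- For a binomial variable $N$, $\mathbb P(N\le\mathbb EN/2)\le e^{-\mathbb EN/8}$.

We may assume $\delta_a\le1$. Applying (5) to the sizes $n_G/\log n$ gives an $H\in\{P,Q\}$ with
$$
n_H\delta_a^{2\gamma_H+d/\beta}\ge2^{-(1\vee\gamma)}\log n. \tag{10}
$$
Keep the notation of (6). By (6) and (10), there is a constant $K$ such that $n_Hp_Hs_H^2\ge32\tau$ whenever $\zeta(x)\ge K\delta_a$. Fix such an $x\in\Omega$.

Let $N_G$ be the number of points from $G$ in $B_x$. Let $U_G(j)$ be the sum of the $j$ nearest votes from $G$, divided by $2\sqrt j$, with $U_G(0)=0$. Then $T_G=(2f^*(x)-1)U_G(j_G)$. Apply the first inequality conditionally on the covariates, and the second to $N_H$. Outside an event of probability at most $(n+1)e^{-\tau}\le n^{-2}$, we obtain
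$$
N_Hs_H^2\ge16\tau,\qquad U_G(j)>\tfrac12s_G\sqrt j-\sqrt{\tau/2}\quad\text{for both }G\text{ and all }0\le j\le N_G .
$$

In that case $U_H(N_H)>\sqrt\tau$, so the algorithm stops at some $k\le N_P+N_Q$. At that step $j_G\le N_G$, so both $U_P(j_P)$ and $U_Q(j_Q)$ exceed $-\sqrt{\tau/2}$. Their squares sum to more than $\tau$, so one of them exceeds $\sqrt{\tau/2}$. Their sum is therefore positive, and $\hat f_a(x)=f^*(x)$.

By (2) and (3),
$$
\mathbb E\,\mathcal E_Q(\hat f_a)\le2C_\alpha(K\delta_a)^{1+\alpha}+n^{-2}.
$$
Finally, (10) gives $n^{-1}\le C\delta_a^{d/\beta}$, and $2d/\beta\ge1+\alpha$. Hence $n^{-2}\le C^2\delta_a^{1+\alpha}$. ∎

### 7.5. Proof of Theorem 5.1

Now $\sum_Gv_G^{(2\beta+d)/(2\gamma_G\beta+d)}=1$, so (5) becomes
$$
(m+1)^{-\max_G\gamma_G}\le\max_Gv_G\le1 .
$$
For the upper bound, choose $c_0$ so that (6) holds for every $G$. The products in (7) then have $m+1$ factors, and $\min_G\gamma_G$ replaces $1\wedge\gamma$.

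For the lower bound, give every source the same uniform marginal and put $\eta_{P_i}=\frac12+\sigma C_ig^{\gamma_{P_i}}$. Impose (8) for every source, with $1/(4\sqrt m)$ in place of $1/4$. The affinity in (9) is then at least $1-(m+1)/(4m)\ge\frac12$. Nothing else changes. ∎
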